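# Exact constants and data-driven optimal thresholds for wavelet trend estimation under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wavelet estimation of a trend is studied for time series with Gaussian long-memory errors. We determine the exact asymptotic constant of the mean integrated squared error when thresholds are optimized freely, either level by level or coefficient by coefficient. Hard thresholding, soft thresholding and general monotone shrinkage are covered. This answers a question of Beran and Shumeyko, whose constant can be improved by an arbitrarily large factor. The optimal constants for hard thresholding and monotone shrinkage are attained by estimators that know neither the trend nor the memory parameter. This follows from an oracle inequality whose leading factor tends to one, uniformly over trends of bounded quadratic variation.

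## 1. Introduction

Consider the time series

$$Y_i=g(t_i)+\xi_i,\qquad t_i=i/n,\quad i=1,\dots,n. \tag{1}$$

Here $g$ is an unknown trend on $[0,1]$, and $\xi_i$ is a centered stationary Gaussian process whose autocovariances satisfy

$$\gamma(k)\sim C_\gamma k^{-\alpha}\quad(k\to\infty),\qquad 0<\alpha<1,\quad C_\gamma>0. \tag{2}$$

Estimators are judged by the mean integrated squared error $\mathit{MISE}(\hat g)=E\int_0^1(\hat g-g)^2$.

Minimax rates for wavelet thresholding under long memory are due to Wang [19] and Johnstone and Silverman [16]. The latter also proposed choosing soft thresholds by Stein's unbiased risk estimate (SURE). Johnstone [15] proved minimax adaptivity of that choice in a limiting model with known noise levels. For a fixed piecewise smooth trend, Li and Xiao [17] obtained an expansion of the MISE in the style of Hall and Patil [12].

Beran and Shumeyko [2] then optimized the constant. For a trend with $r$ derivatives, they found the best truncation level of an unthresholded expansion and the resulting multiple of $n^{-2r\alpha/(2r+\alpha)}$. They retained this constant in the presence of jumps by adding thresholded fine levels. Their tuning depends on $\alpha$, $C_\gamma$ and $\int(g^{(r)})^2$. They left open how much is gained by freely chosen thresholds, what happens under soft thresholding, and how the tuning can be done from the data.

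We address these questions in three steps. First, we find the exact constant of the optimal MISE over all thresholds and over all monotone shrinkage rules. The trend may have jumps and unbounded derivatives. Second, we compare the result with [2]. When thresholds may vary in time, the $L^2$ norm of $g^{(r)}$ is replaced by its $L^p$ quasi-norm with $p=2\alpha/(2r+\alpha)$. Third, we construct estimators that attain the optimal constants from the data alone. They satisfy an oracle inequality that needs no derivatives of $g$. For hard thresholding, it needs nothing beyond (2) from the errors. To our knowledge, no inequality with leading factor $1+o(1)$ was available under long memory with unknown covariance, even for one hard threshold per level.

For independent errors, data-driven shrinkage has a large literature; see Donoho and Johnstone [11], Cai [4], Zhang [20], Cai and Zhou [5] and Jiang and Zhang [14]. For dependent Gaussian errors, Caron *et al.* [6] select among linear models, and Han and Zhang [13] study empirical Bayes rules with known marginal variances. Remark 4 describes what we take from earlier work and where our results differ.

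Section 2 defines the estimators and Section 3 states the results. Examples follow in Section 4 and final comments in Section 5. All proofs are in the Appendix.

## 2. Basic definitions

The quadratic variation of a function $f$ on $\mathbb R$ is given by

$$V(f)^2=\sup_{x_0<\dots<x_m}\ \sum_{i=1}^m\bigl(f(x_i)-f(x_{i-1})\bigr)^2.$$

Trends are extended by zero outside $[0,1]$. Then $V(g)<\infty$ whenever $g$ has bounded variation or is Hölder continuous of order $1/2$ on $[0,1]$.

Let $\phi,\psi$ be left-continuous father and mother wavelets with support in $[0,N]$ and finite quadratic variation. Put

$$M_j=N2^j,\qquad \phi_{jk}(t)=M_j^{1/2}\phi(M_jt-k),\qquad \psi_{jk}(t)=M_j^{1/2}\psi(M_jt-k).$$

For each $J\ge0$, the system $\{\phi_{Jk},\psi_{jk}:j\ge J,\ k\in\mathbb Z\}$ is assumed to be an orthonormal basis of $L^2(\mathbb R)$. Our level $j$ is the level $J+j$ of [2]. We suppose that $\psi$ has exactly $r\ge1$ vanishing moments and write $\nu_r=\int t^r\psi(t)\,dt\neq0$.

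The relevant indices at level $j$ are $K_j=\{-N+1,\dots,M_j-1\}$. For $k$ in $I_j=\{0,\dots,M_j-N\}$, the support of $\psi_{jk}$ lies in $[0,1]$. The coefficient $d_{jk}=\int g\psi_{jk}$ is estimated either as in [2], by

$$\hat d_{jk}=\frac1n\sum_{i=1}^nY_i\psi_{jk}(t_i), \tag{3}$$

or by

$$\hat d_{jk}=\sum_{i=1}^nY_i\int_{t_{i-1}}^{t_i}\psi_{jk}(t)\,dt. \tag{4}$$

The father coefficients $s_{Jk}$ and $\hat s_{Jk}$ are defined in the same way from $\phi_{Jk}$. For $k\in I_j$, the variance of $\hat d_{jk}$ is close to

$$\sigma_j^2=C_\psi^2n^{-\alpha}M_j^{\alpha-1},\qquad C_\psi^2=C_\gamma\iint|x-y|^{-\alpha}\psi(x)\psi(y)\,dx\,dy>0.$$

A *rule* is a nondecreasing function $w:[0,\infty)\to[0,1]$, acting by $\eta_w(x)=x\,w(|x|)$. Values at jump points are immaterial. The class $\mathcal W$ of all rules contains

- the hard thresholding rules $\mathcal H=\{I(x>\delta):0\le\delta\le\infty\}$;
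- the soft thresholding rules $\mathcal S=\{(1-\delta/x)_+:0\le\delta\le\infty\}$;
- linear shrinkage, firm thresholding and the nonnegative garrote.

For $0<\tau\le1$, let $\mathcal W_\tau$ consist of the rules taking no value in $(0,\tau)$. In particular, $\mathcal W_1=\mathcal H$.

Given levels $J,q$ and a nonrandom array $\mathbf w=(w_{jk})$ of rules, set

$$\hat g_{\mathbf w}=\sum_{k\in K_J}\hat s_{Jk}\phi_{Jk}+\sum_{j=J}^q\sum_{k\in K_j}\eta_{w_{jk}}(\hat d_{jk})\psi_{jk}. \tag{5}$$

By convention, $w_{jk}\equiv1$ for $j<J$ and $w_{jk}\equiv0$ for $j>q$. We call $\mathbf w$ *level-wise* if $w_{jk}$ does not depend on $k$. The estimators of [2] are the level-wise ones with rules in $\mathcal H$.

The data-driven estimator uses the coefficients (4). Let $L=\log n$, and let $j_n$ be the largest $j$ with $M_j\le ne^{-\sqrt L}$.

1. For $j=\lfloor\frac12\log_2n\rfloor$ and $j=\lfloor\frac34\log_2n\rfloor$, put $\hat\sigma_j^2=|I_j|^{-1}\sum_{k\in I_j}\hat d_{jk}^2$. Define $\hat\sigma_j$ at the other levels by making $\log\hat\sigma_j$ affine in $j$.

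2. Let $\mathcal L_j$ be the set of rules in $\mathcal W_\tau$ of the form $\sum_\delta c_\delta I(x>\delta)$, where $(c_\delta)$ is a probability vector on the multiples of $n^{-2}$ in $[0,L\hat\sigma_j]$.

3. For an interval $B\subset I_j$, define
$$U_B(w)=\sum_{k\in B}\Bigl\{\bigl(\hat d_{jk}-\eta_w(\hat d_{jk})\bigr)^2+2\hat\sigma_j^2D_w(\hat d_{jk})\Bigr\},$$
$$D_w(x)=w(|x|)+L^4\Bigl\{w(|x|)-w\Bigl(\frac{|x|}{1+L^{-4}}\Bigr)\Bigr\}.$$

4. For each $j\le j_n$, choose a partition of $I_j$ into intervals $B$, and rules $w_B\in\mathcal L_j$, that minimize $\sum_B\{U_B(w_B)+L^9\hat\sigma_0^2\}$.

Let $\hat g_\tau$ be (5) with $J=0$, $q=j_n$, the selected rules on $I_j$, and $w_{jk}\equiv1$ for $k\notin I_j$. Let $\hat g_\tau^{\rm lev}$ be the version in which $I_j$ is never split. For $\tau=1$, both are hard thresholding estimators.

## 3. Main results

Put

$$\beta=r+\frac\alpha2,\qquad p=\frac{2\alpha}{2r+\alpha},\qquad \varrho_n=n^{-2r\alpha/(2r+\alpha)},\qquad u_n=Nn^{-\alpha/(2r+\alpha)}.$$

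Exact constants are derived under the following condition.

**(G)** $V(g)<\infty$, and there is a finite set $S\supset\{0,1\}$ such that $g$ is $r$ times continuously differentiable on $[0,1]\setminus S$. There, $g^{(r)}\not\equiv0$ and $|g^{(r)}(t)|\le C\operatorname{dist}(t,S)^{-\kappa}$ for some $0\le\kappa<1/p$.

The trends in [2] satisfy (G) with $\kappa=0$.

Let $Z$ be standard normal and $\rho(w,\mu)=E(\eta_w(\mu+Z)-\mu)^2$. For a function $\mu$ on $[0,1]$ and $\mathcal C\in\{\mathcal H,\mathcal S,\mathcal W\}$, define

$$F^{\rm lev}_{\mathcal C}(\mu)=\inf_{w\in\mathcal C}\int_0^1\rho(w,\mu(t))\,dt,\qquad F^{\rm loc}_{\mathcal C}(\mu)=\int_0^1\inf_{w\in\mathcal C}\rho(w,\mu(t))\,dt,$$

and $F_0(\mu)=\min(1,\int_0^1\mu^2)$. Each of these functionals $F$ gives a constant $A$, carrying the same labels:

$$A(u)=C_\psi^2\sum_{x\in\{2^\ell u:\ \ell\in\mathbb Z\}}x^\alpha F(x^{-\beta}a),\qquad a(t)=\frac{\nu_r\,g^{(r)}(t)}{r!\,C_\psi}. \tag{6}$$

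Clearly $A(2u)=A(u)$. The constant of [2] is $A_0(u_n)$; see Remark 1.

**Theorem 1.** *Assume (2) and (G), let $\mathcal C\in\{\mathcal H,\mathcal S,\mathcal W\}$, and use either (3) or (4). The functions $A^{\rm lev}_{\mathcal C}$ and $A^{\rm loc}_{\mathcal C}$ are positive, finite and continuous, and the following hold.*

*(i) The infimum of $\mathit{MISE}(\hat g_{\mathbf w})$ over $J$, $q$ and all level-wise arrays in $\mathcal C$ is $\{A^{\rm lev}_{\mathcal C}(u_n)+o(1)\}\varrho_n$.*

*(ii) The infimum over $J$, $q$ and all arrays in $\mathcal C$ is $\{A^{\rm loc}_{\mathcal C}(u_n)+o(1)\}\varrho_n$. Moreover,*

$$F^{\rm loc}_{\mathcal H}(\mu)=\int_0^1\min(1,\mu^2),\qquad F^{\rm loc}_{\mathcal W}(\mu)=\int_0^1\frac{\mu^2}{1+\mu^2}.$$

The next theorem measures the gain. Write $\bar A=\int_1^2A(u)\,du/u$ for the integral over one period, and $\|f\|_s=(\int_0^1|f|^s)^{1/s}$.

**Theorem 2.** *Under (G), for every $u>0$,*

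$$A^{\rm loc}_{\mathcal W}(u)<A^{\rm loc}_{\mathcal H}(u)\le A^{\rm lev}_{\mathcal H}(u)\le A_0(u).$$

*If $\|g^{(r)}\|_2=\infty$, then $A_0=\infty$. Otherwise the following hold.*

*(i) If $\inf|g^{(r)}|=0$, then $A^{\rm loc}_{\mathcal H}(u)<A_0(u)$ for all $u$. In general,*

$$\frac{\bar A^{\rm loc}_{\mathcal H}}{\bar A_0}=\Bigl(\frac{\|g^{(r)}\|_p}{\|g^{(r)}\|_2}\Bigr)^p,\qquad \frac{\bar A^{\rm loc}_{\mathcal W}}{\bar A^{\rm loc}_{\mathcal H}}=\frac{\pi p(2-p)}{4\sin(\pi p/2)}.$$

*(ii) For $p<p'<2$,*

$$A^{\rm lev}_{\mathcal H}(u)/A_0(u)\le C(r,\alpha,p')\bigl(\|g^{(r)}\|_{p'}/\|g^{(r)}\|_2\bigr)^p.$$

*This ratio is arbitrarily small for suitable infinitely differentiable trends.*

*(iii) If $\sup|g^{(r)}|\le2\inf|g^{(r)}|$, then $A^{\rm lev}_{\mathcal H}=A_0$. There is a trend with $\sup|g^{(r)}|=4\inf|g^{(r)}|$ for which $A^{\rm lev}_{\mathcal H}<A_0$ on a nonempty open set.*

The optimal rules in Theorem 1 depend on unknown quantities. We now show that this costs nothing asymptotically. Define

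$$\epsilon_n=\sup_{k\ge\exp(\sqrt L/2)}\Bigl|\frac{k^\alpha\gamma(k)}{C_\gamma}-1\Bigr|,$$

which tends to zero by (2). Call $\tau=\tau_n\in[1/L,1]$ *admissible* if $\epsilon_n/\tau_n\to0$. The choice $\tau=1$ is always admissible. The choice $\tau=1/L$ is admissible if $k^\alpha\gamma(k)-C_\gamma=o((\log k)^{-2})$, as for FARIMA processes and fractional Gaussian noise.

Let $m(\mathbf w)$ be the total number of maximal intervals in $I_0,\dots,I_{j_n}$ on which $k\mapsto w_{jk}$ is constant. A level-wise array has $m(\mathbf w)=j_n+1=O(\log n)$.

**Theorem 3.** *Assume (2), let $\tau$ be admissible and put $\omega_n=\epsilon_n/\tau+1/\log n$. For every $V<\infty$ there are $C$ and $n_0$ such that the following hold for all $n\ge n_0$, all $g$ with $V(g)\le V$, and all estimators (5) based on (4).*

*(i) If all $w_{jk}$ belong to $\mathcal W_\tau$, then*

$$\mathit{MISE}(\hat g_\tau)\le(1+C\omega_n)\,\mathit{MISE}(\hat g_{\mathbf w})+C\,m(\mathbf w)\,n^{-\alpha}(\log n)^9. \tag{7}$$

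*(ii) If $\tau\le1/2$, then (7) holds for arbitrary $w_{jk}\in\mathcal W$, with $\omega_n+\tau$ in place of $\omega_n$.*

*(iii) For level-wise $\mathbf w$, both statements also hold for $\hat g_\tau^{\rm lev}$.*

Note that $n^{-\alpha}$ is the order of the variance of the sample mean, and that $n^{-\alpha}/\varrho_n$ decays polynomially.

**Theorem 4.** *Assume (2) and (G). Then*

$$\mathit{MISE}(\hat g_1^{\rm lev})=\{A^{\rm lev}_{\mathcal H}(u_n)+o(1)\}\varrho_n,\qquad \mathit{MISE}(\hat g_1)=\{A^{\rm loc}_{\mathcal H}(u_n)+o(1)\}\varrho_n.$$

*If $\tau$ is admissible and tends to zero, then*

$$\mathit{MISE}(\hat g_\tau^{\rm lev})=\{A^{\rm lev}_{\mathcal W}(u_n)+o(1)\}\varrho_n,\qquad \mathit{MISE}(\hat g_\tau)=\{A^{\rm loc}_{\mathcal W}(u_n)+o(1)\}\varrho_n.$$

**Remark 1.** Let $\Delta$ be the fractional part of $\log_2(\|a\|_2^{1/\beta}/u)$. Summing two geometric series gives

$$A_0(u)=C_\psi^2\|a\|_2^p\Bigl(\frac{2^{2r\Delta}}{2^{2r}-1}+\frac{2^{\alpha(1-\Delta)}}{2^\alpha-1}\Bigr).$$

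At $u=u_n$, this is the constant $A_1A_2$ of [2].

Theorems 2 and 3 of [2] distinguish the cases $(2^\alpha-1)C_\phi^2>C_\psi^2$ and $(2^\alpha-1)C_\phi^2<C_\psi^2$, where $C_\phi$ is defined like $C_\psi$. In fact, equality always holds. The two-scale relations ([8], Chapter 5) give $|\hat\phi(\omega)|^2+|\hat\psi(\omega)|^2=|\hat\phi(\omega/2)|^2$ for the Fourier transforms. Integrating against $|\omega|^{\alpha-1}$ yields $C_\phi^2+C_\psi^2=2^\alpha C_\phi^2$. The two constants in [2] therefore coincide, and we use their common value as the benchmark.

**Remark 2.** Remark 3 of [2] states without proof that zero thresholds are optimal if $C<|g^{(r)}|\le C2^{r+\alpha/2}$. Theorem 2(iii) confirms this when $|g^{(r)}|$ varies by a factor of at most 2, but shows that the stated range is too wide for $r\ge2$. Indeed, modulo powers of 2, the sequence $u_n$ visits every open set infinitely often.

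**Remark 3.** The calculation in the proof of Theorem 1, with $\min(1,\mu^2)$ in place of $\rho$, identifies $A^{\rm loc}_{\mathcal H}(u_n)\varrho_n$ with the asymptotic value of $\sum_{j,k}\min(d_{jk}^2,\sigma_j^2)$. This is the ideal risk of Donoho and Johnstone [10]. Under (G), the estimator $\hat g_1$ thus reaches the ideal risk with ratio tending to one.

**Remark 4.** The criterion $U_B$ is Stein's risk estimate [18], with a difference quotient replacing the derivative. Smoothing the risk estimate of hard thresholding was proposed by Deledalle *et al.* [9]. The variance extrapolation follows Abry and Veitch [1], and the penalty follows the approach of Birgé and Massart [3]. The Bernstein bound in Lemma 6 comes from an inequality of Chen *et al.* [7], which Han and Zhang [13] use in the same way.

The closest results to Theorem 3 are those of [5, 11, 14, 15], all with known noise levels. The procedures in [5, 11, 15] switch to a universal threshold after a test for sparsity. The ratio optimality in [14] concerns soft thresholding of independent data. Under (2) alone, our variance estimates have a relative error that tends to zero at no specified rate. The main new point is Lemma 4: for rules in $\mathcal W_\tau$, the degrees of freedom are at most $6/\tau$ times the risk. A small relative error in the variance then causes only a small relative error in the risk, however sparse the level is. No test for sparsity is needed.

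## 4. Examples

We evaluate the results for the four test functions of [2].

*Sine and JumpSine.* Here $|g^{(r)}|$ is proportional to $|\sin4\pi t|$ or $|\cos4\pi t|$, and jumps do not affect the constants. By Theorem 2(i),

$$\frac{\bar A^{\rm loc}_{\mathcal H}}{\bar A_0}=\frac{2^{p/2}\,\Gamma((p+1)/2)}{\sqrt\pi\,\Gamma(1+p/2)}.$$

For $r=2$ and $\alpha=0.6$, this is about $0.94$, while $\bar A^{\rm loc}_{\mathcal W}/\bar A_0$ is about $0.84$.

*Sharp.* For $g(t)=10(e^{\min(t,1-t)}-1)$, the function $|g^{(r)}|$ varies by the factor $e^{1/2}<2$. Level-wise hard thresholds gain nothing over $A_0$, whereas monotone shrinkage does.

*Doppler.* Let $g(t)=10\{t(1-t)\}^{1/2}\sin(2.1\pi/(t+0.05))$ and $r\ge2$. Then $|g^{(r)}|$ grows like $\operatorname{dist}(t,\{0,1\})^{3/2-r}$ at the endpoints. Hence $A_0=\infty$, and the theory in [2] does not apply. Condition (G) holds with $\kappa=r-3/2$, so Theorems 1 and 4 give finite exact constants.

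## 5. Concluding remarks

For thresholding and monotone shrinkage in a given basis, the optimal asymptotic MISE under (G) is now known. It can be reached without knowledge of $g$, $\alpha$ or $C_\gamma$. The lower bounds concern estimators of the form (5), and are not claims about arbitrary estimators.

The powers of $\log n$ in the construction were chosen for convenience in the proofs, and a finite-sample implementation would require calibration. Extending Theorem 3 to non-Gaussian errors remains open, because its proof uses Stein's identity and Gaussian decoupling.

## Appendix: Proofs

Throughout, $n$ is large and $C$ denotes constants that do not depend on $n$, $j$, $k$ or the rules. In Lemma 1 and the proof of Theorem 3, they depend on $g$ only through $V$. The standard normal density is $\varphi$.

### Proof of Theorem 1

Put $\mathcal E_{jk}=E(\eta_{w_{jk}}(\hat d_{jk})-d_{jk})^2$. For $k\in I_j$ we have $\langle\hat g_{\mathbf w},\psi_{jk}\rangle=\eta_{w_{jk}}(\hat d_{jk})$. This includes $j<J$, because $\psi_{jk}$ is then a finite linear combination of the $\phi_{Jl}$, $l\in K_J$, and (3) and (4) are linear in the wavelet. Bessel's inequality on $[0,1]$ gives

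$$\mathit{MISE}(\hat g_{\mathbf w})\ge\sum_{j\le j_n}\sum_{k\in I_j}\mathcal E_{jk}. \tag{8}$$

For $J=0$ and $q=j_n$, Parseval's identity on $\mathbb R$ gives

$$\mathit{MISE}(\hat g_{\mathbf w})\le\sum_{k\in K_0}E(\hat s_{0k}-s_{0k})^2+\sum_{j\le j_n}\sum_{k\in K_j}\mathcal E_{jk}+\sum_{j>j_n}\sum_kd_{jk}^2. \tag{9}$$

These sums are evaluated by means of three lemmas.

**Lemma 1.** *Let $V(g)\le V$. For both (3) and (4), the following hold uniformly in $j\le j_n$.*

*(a) $|E\hat d_{jk}-d_{jk}|\le Cn^{-1/2}$ and $\operatorname{var}\hat d_{jk}\le Cn^{-\alpha}$ for $k\in K_j$. The same bounds hold for $\hat s_{0k}$.*

*(b) $\sigma_{jk}^2:=\operatorname{var}\hat d_{jk}=\sigma_j^2\{1+O(\epsilon_n+L^{-2})\}$ for $k\in I_j$.*

*(c) $\sum_kd_{jk}^2\le C/M_j$. This holds for all $j\ge0$.*

*Let $\bar g=g(t_i)$ on $(t_{i-1},t_i]$, $1\le i\le n$, and $\theta_{jk}=\int\bar g\psi_{jk}$. Then $\|\bar g-g\|_2^2\le V^2/n$, and (c) also holds for $\theta_{jk}$. Under (4), $E\hat d_{jk}=\theta_{jk}$, and the covariance matrix of $(\hat d_{jk})_k$ has norm at most $Cn^{-\alpha}$.*

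*Proof.* The squared oscillations of a function $f$ over disjoint intervals sum to at most $V(f)^2$. This gives the bound on $\bar g-g$, and hence the bias bound under (4).

Under (3), the bias is at most $n^{-1}$ times the sum of the oscillations of $g\psi_{jk}$ over the cells $(t_{i-1},t_i]$. At most $Cn/M_j$ cells contribute, and $V(g\psi_{jk})\le CM_j^{1/2}$. The Cauchy–Schwarz inequality gives the bound $Cn^{-1/2}$.

For any weights $c_i$,

$$\operatorname{var}\sum_{i=1}^n c_i\xi_i\le\sum_{|l|<n}|\gamma(l)|\sum_i c_i^2\le Cn^{1-\alpha}\sum_i c_i^2.$$

This proves the variance bounds in (a). It also proves the covariance bound, since $\sum_i(\int_{t_{i-1}}^{t_i}f)^2\le\|f\|_2^2/n$.

For (c), $\int\psi=0$ implies that $|d_{jk}|$ is at most $CM_j^{-1/2}$ times the oscillation of $g$ on the interior of the support of $\psi_{jk}$. These intervals split into $N$ disjoint families. The same argument applies to $\bar g$, as $V(\bar g)\le V(g)$.

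For (b), put $z=n/M_j\ge e^{\sqrt L}$. Let $i(x)=i$ on the cell $((i-1)/z-k,\ i/z-k]$. On each cell, let $\tilde\psi$ be the right endpoint value of $\psi$ under (3), or its average under (4). Then

$$\sigma_{jk}^2=n^{-\alpha}M_j^{\alpha-1}\iint\tilde\psi(x)\tilde\psi(y)\,z^\alpha\gamma\bigl(i(x)-i(y)\bigr)\,dx\,dy.$$

The kernel is bounded by $C|x-y|^{-\alpha}$, so the strip $|x-y|\le2z^{-1/2}$ contributes $O(z^{-(1-\alpha)/2})$. Off the strip, the kernel equals $C_\gamma|x-y|^{-\alpha}\{1+O(\epsilon_n+z^{-1/2})\}$. Finally, $\int(\tilde\psi-\psi)^2\le V(\psi)^2/z$, so replacing $\tilde\psi$ by $\psi$ costs $O(z^{-1/2})$. Every negative power of $z$ is $O(L^{-2})$. ∎

Write $\rho(w,\mu;b,s)=E(\eta_w(\mu+b+sZ)-\mu)^2$, and let $\rho_\lambda(\mu)$ denote $\rho(w,\mu)$ for the hard rule with threshold $\lambda$.

**Lemma 2.** *(a) $\min_{w\in\mathcal W}\rho(w,\mu)=\mu^2/(1+\mu^2)$.*

*(b) If a distribution $Q$ is concentrated on $[c,c+1]$ for some $c\ge0$, then $\inf_\lambda\int\rho_\lambda\,dQ=\min(1,\int\mu^2dQ)$. In particular, $\inf_\lambda\rho_\lambda(\mu)=\min(1,\mu^2)$.*

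*(c) For the hard or soft rule with threshold $\lambda\ge1$, and for $|b|\le1$, $s^2\le2$,*

$$\rho(w,\mu;b,s)\le9\lambda^2\min(1,\mu^2)+Ce^{-\lambda^2/20}.$$

*Proof.* (a) Let $X=\mu+Z$. Conditioning on $|X|$ gives

$$E(\mu X\mid|X|)=X^2h(|X|),\qquad h(x)=\mu\tanh(\mu x)/x\ge0. \tag{10}$$

The function $h$ is nonincreasing. Let $E^*$ be expectation under the law reweighted by $X^2/(1+\mu^2)$, and put $c=E^*w(|X|)$. Then $E^*h=\mu^2/(1+\mu^2)$. Since $w$ and $h$ are monotone in opposite directions, $E^*(wh)\le cE^*h$. Therefore

$$\rho(w,\mu)=(1+\mu^2)E^*(w^2-2wh)+\mu^2\ge(1+\mu^2)c^2-2\mu^2c+\mu^2\ge\frac{\mu^2}{1+\mu^2}.$$

The constant rule $w\equiv\mu^2/(1+\mu^2)$ gives equality.

(b) We have $\rho_\lambda(\mu)=1+\int_{-\lambda}^\lambda x(2\mu-x)\varphi(x-\mu)\,dx$. With $Q_i=\int\mu^{2i}e^{-\mu^2/2}dQ$, differentiation and series expansion give

$$\frac{d}{d\lambda}\int\rho_\lambda\,dQ=2\lambda\varphi(\lambda)\sum_{i\ge0}\frac{2Q_{i+1}-(2i+1)Q_i}{(2i+1)!}\lambda^{2i+1}. \tag{11}$$

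The point mass at zero is trivial, so suppose that all $Q_i>0$. The ratio $v_i=Q_{i+1}/Q_i$ is the mean of $\mu^2$ under a reweighted version of $Q$, and $v_i(v_{i+1}-v_i)$ is the corresponding variance. Hence

$$v_{i+1}-v_i\le\frac{\{(c+1)^2-v_i\}(v_i-c^2)}{v_i}\le1.$$

So $2v_i-2i-1$ is nonincreasing. The coefficients in (11) are thus nonnegative below some index $i_0$ and nonpositive from $i_0$ on. After division by $\lambda^{2i_0+1}$, the series is nonincreasing in $\lambda$. The derivative can therefore change sign only from plus to minus, and the infimum is attained at $\lambda=0$ or $\lambda=\infty$.

(c) Let $e=b+sZ$. The error is always at most $\lambda+|e|$, and it equals $|\mu|$ if $|e|$ and $|\mu|$ are both at most $\lambda/2$. It is therefore at most $3\min(|\mu|,\lambda)$ when $|e|\le\lambda/2$, and at most $3|e|$ otherwise. A Gaussian tail bound completes the proof. ∎

Call a rule *bounded* if $\sup_x|\eta_w(x)-x|<\infty$.

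**Lemma 3.** *Let $\mu$ be continuous on $[0,1]$ outside a finite set. Suppose that $\mu_n\to\mu$ almost everywhere, that $b_n\to0$ and $s_n\to1$ uniformly, and that $1\ge c_n\to1$. For a step function $t\mapsto w(t)\in\mathcal C$, put*

$$F_n(w)=\int_0^{c_n}\rho\bigl(w(t),\mu_n(t);b_n(t),s_n(t)\bigr)\,dt.$$

*(a) For any step functions $w_n$, $\liminf F_n(w_n)\ge F^{\rm loc}_{\mathcal C}(\mu)$.*

*(b) For each $\varepsilon>0$, some step function $w$ with bounded rules as values satisfies $\lim F_n(w)\le F^{\rm loc}_{\mathcal C}(\mu)+\varepsilon$.*

*Both statements hold with $F^{\rm lev}_{\mathcal C}$ if the step functions are required to be constant in $t$.*

*Proof.* By Helly's theorem, $\mathcal C$ is sequentially compact for almost everywhere convergence. By dominated convergence, $\rho(w,\mu;b,s)$ is jointly continuous for $s>0$. Hence $\inf_{w\in\mathcal C}\rho$ is continuous in $(\mu,b,s)$, and (a) follows from Fatou's lemma. In the level-wise case, first pass to a subsequence along which $w_n$ converges.

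Every $w\in\mathcal C$ is a limit of bounded rules $w^T\in\mathcal C$ with $\rho(w^T,\mu)\le1+\rho(w,\mu)$. For $\mathcal H$ and $\mathcal W$, take $w^T=\max(w,I(x>T))$. In $\mathcal S$, only $w\equiv0$ is unbounded, and we take the soft rule with threshold $T$. Thus the infima defining $F$ may be restricted to bounded rules. For a bounded rule the integrand of $F_n$ is bounded, which proves (b) in the level-wise case.

In the local case, a bounded rule that is nearly optimal at a continuity point of $\mu$ remains so in a neighborhood. Cover all of $[0,1]$, apart from a small neighborhood of the exceptional set, by finitely many such intervals. Use $w\equiv1$ on the remainder. ∎

We return to the theorem. The two explicit formulas follow from Lemma 2. Put $x_j=2^ju_n$, so that

$$M_j\sigma_j^2=C_\psi^2x_j^\alpha\varrho_n. \tag{12}$$

Call $k\in K_j$ *regular* if the support of $\psi_{jk}$ is at distance at least $1/M_j$ from $S$. Regular indices lie in $I_j$, and each level has at most $C$ other indices. Apply Taylor's formula and the vanishing moments to $d_{jk}=M_j^{-1/2}\int g((k+y)/M_j)\psi(y)\,dy$. For regular $k=\lfloor M_jt\rfloor$, this gives

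$$|d_{jk}|/\sigma_j\le Cx_j^{-\beta}\operatorname{dist}(t,S)^{-\kappa}. \tag{13}$$

It also shows that, if $x_j\to x\in(0,\infty)$, then

$$d_{j,\lfloor M_jt\rfloor}/\sigma_j\to x^{-\beta}a(t)\qquad(t\notin S). \tag{14}$$

Choose $p'\in(p,2]$ with $\kappa p'<1$. Then $\beta p'>\alpha$, $\int|a|^{p'}<\infty$ and $\min(1,y^2)\le|y|^{p'}$. Lemma 2(c) with $\lambda^2=20\log x$ shows that, for $x\ge2$, the terms of (6) are at most a constant times

$$x^{\alpha-\beta p'}\log x+x^{\alpha-1}. \tag{15}$$

For $x<2$, we use $F\le1$. The series thus converges uniformly for $u\in[1,2]$. Its terms are continuous by Lemma 3 and positive by Lemma 2(a).

By periodicity and continuity of $A$, it suffices to argue along subsequences for which $2^{i_n}u_n\to u\in[1,2]$, with integers $i_n$. Write $j=i_n+\ell$. For fixed $\ell$ we have $0\le j\le j_n$ eventually, and

$$\sum_{k\in I_j}\mathcal E_{jk}=M_j\sigma_j^2F_n(w_n).$$

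Here $c_n=|I_j|/M_j$ and, with $k=\lfloor M_jt\rfloor$,

$$w_n(t)=w_{jk}(\sigma_j\,\cdot),\qquad \mu_n(t)=\frac{d_{jk}}{\sigma_j},\qquad b_n(t)=\frac{E\hat d_{jk}-d_{jk}}{\sigma_j},\qquad s_n(t)=\frac{\sigma_{jk}}{\sigma_j}.$$

The assumptions of Lemma 3 hold by (14), Lemma 1 and the fact that $\min_{j\le j_n}n\sigma_j^2\to\infty$. Apply (8), (12) and Lemma 3(a) to the levels $|\ell|\le\ell_0$, and let $\ell_0\to\infty$. This proves the lower bounds.

For the upper bounds, take $J=0$, $q=j_n$ and the following rules.

- For $\ell<-\ell_0$, take $w_{jk}\equiv1$. By Lemma 1 and (12), the regular indices contribute at most $C2^{-\alpha\ell_0}\varrho_n$.
- For $|\ell|\le\ell_0$, take the rules of Lemma 3(b) at $t=k/M_j$, rescaled by $\sigma_j$, and use the nearest of these rules for $k\notin I_j$. This discretization changes the step function only on a set of measure $O(1/M_j)$. The indices in $I_j$ contribute at most $\{A(u)+C_{\ell_0}\varepsilon+o(1)\}\varrho_n$.
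- For $\ell>\ell_0$, take the threshold $(20\log x_j)^{1/2}\sigma_j$, soft if $\mathcal C=\mathcal S$ and hard otherwise. By Lemma 2(c), (12) and (13), the regular indices contribute at most $C\varrho_n$ times the sum of (15) over $x=x_j$, $\ell>\ell_0$.

All these rules satisfy $|\eta_w(x)-x|^2\le CL\sigma_j^2\le CLn^{-\alpha}$. By Lemma 1(a), the nonregular indices and the father coefficients therefore contribute $O(L^2n^{-\alpha})$. By Lemma 1(c), the last sum in (9) is $O(e^{\sqrt L}/n)$. Both are $o(\varrho_n)$. Let $n\to\infty$, then $\varepsilon\to0$, then $\ell_0\to\infty$. This proves the theorem. For later use, note that the arrays just constructed have $m(\mathbf w)=O(L)$. ∎

### Proof of Theorem 2

The chain of inequalities holds term by term in (6). It uses $\mu^2/(1+\mu^2)<\min(1,\mu^2)$ for $\mu\ne0$, and the fact that $\mathcal H$ contains the constants $0$ and $1$. If $\|a\|_2=\infty$, then $F_0=1$ in every term and the series diverges.

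(i) If $\inf|a|=0$ and $x$ is small, then $\mu=x^{-\beta}a$ satisfies each of $|\mu|<1$ and $|\mu|>1$ on a set of positive measure. Hence $\int\min(1,\mu^2)<F_0(\mu)$.

Next, $\bar A=C_\psi^2\int_0^\infty x^{\alpha-1}F(x^{-\beta}a)\,dx$. The two ratios follow from Fubini's theorem and the identities, for $c>0$,

$$\int_0^\infty x^{\alpha-1}\min(1,c^2x^{-2\beta})\,dx=\frac{2c^p}{\beta p(2-p)},\qquad \int_0^\infty\frac{x^{\alpha-1}\,dx}{1+x^{2\beta}/c^2}=\frac{\pi c^p}{2\beta\sin(\pi p/2)}.$$

(ii) Substitute $x=\|a\|_{p'}^{1/\beta}y$ in (6) and use the bound (15) in the variable $y$. This gives $A^{\rm lev}_{\mathcal H}\le C(r,\alpha,p')C_\psi^2\|a\|_{p'}^p$. By Remark 1, $A_0\ge2^{-\alpha}C_\psi^2\|a\|_2^p$. Now take $g(t)=g_1(t/\varepsilon)$, where $g_1$ is a smooth bump supported in $(0,1)$. The ratio of the two norms is then proportional to $\varepsilon^{1/p'-1/2}$, which tends to zero.

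(iii) In each term of (6), $|\mu|$ takes values in some interval $[c,2c]$. If $c\le1$, Lemma 2(b) gives $F^{\rm lev}_{\mathcal H}=F_0$. If $c>1$, it gives $\rho_\lambda(\mu(t))\ge1$ for all $t$ and $\lambda$, with the same conclusion.

For the example, let $g^{(r)}=1$ on $(0,0.9)$ and $g^{(r)}=4$ on $(0.9,1)$. Choose $x$ so that $\mu^2=x^{-2\beta}a^2$ takes the values $0.4$ and $6.4$. Then $\int\mu^2=1$, so $F_0(\mu)=1$. The first coefficient in (11) is

$$2Q_1-Q_0=-0.18e^{-0.2}+1.18e^{-3.2}<0.$$

A small positive threshold thus has risk below 1. The strict inequality persists near this $x$ by continuity. ∎

### Proof of Theorem 3

We need three further lemmas. In the first two, $X=\mu+Z$, $w$ stands for $w(|X|)$ inside expectations, and $\rho=\rho(w,\mu)$. Lemma 2(a) gives

$$\min(1,\mu^2)\le2\rho. \tag{16}$$

Define the degrees of freedom by $\operatorname{df}(w,\mu)=EZ\eta_w(X)$. This is nonnegative because $\eta_w$ is nondecreasing.

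**Lemma 4.** *Let $w\in\mathcal W_\tau$.*

*(a) $\operatorname{df}(w,\mu)\le6\rho/\tau$.*

*If, in addition, $w=1$ on $(4L,\infty)$ and $\tau\ge1/L$, then uniformly in $w$ and $\mu$:*

*(b) $E\{wZ^2+(1-w)\mu^2\}\le CL^2\rho$;*

*(c) $ED_w(X)=\operatorname{df}(w,\mu)\{1+O(L^{-2})\}$.*

*Proof.* (a) If $|\mu|\ge1$, then $\operatorname{df}=EZ(\eta_w-\mu)\le\rho^{1/2}\le2\rho$ by (16). Let $|\mu|<1$. By (10), $\mu E\eta_w\ge0$. Using $w\le w^2/\tau$ and (16), we get

$$\operatorname{df}\le EwX^2\le\frac{E\eta_w^2}{\tau}\le\frac{2\rho+2\mu^2}{\tau}\le\frac{6\rho}{\tau}. \tag{17}$$

(b) Since $\eta_w-\mu=wZ-(1-w)\mu$, the left side equals $\rho+Ew(1-w)X^2$. The last term is at most $4L^2\le8L^2\rho$ if $|\mu|\ge1$. If $|\mu|<1$, it is at most $6L\rho$ by (17).

(c) Both $ED_w$ and $\operatorname{df}$ are linear in $w$, so it suffices to treat hard rules with $\lambda\le4L$. Let $f(x)=\varphi(x-\mu)+\varphi(x+\mu)$. Then

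$$\operatorname{df}=P(|X|>\lambda)+\lambda f(\lambda),\qquad ED_w=P(|X|>\lambda)+L^4\int_\lambda^{\lambda(1+L^{-4})}f.$$

If $|\mu|\le8L$, then $|f'/f|\le13L$ on $[0,5L]$, so the two final terms have ratio $1+O(L^{-2})$. If $|\mu|>8L$, both are $O(Le^{-L^2})$, while $P(|X|>\lambda)\ge1/2$. ∎

**Lemma 5.** *Let $w\in\mathcal W$.*

*(a) For $\tau\le1/2$, the rule $wI(w\ge\tau)\in\mathcal W_\tau$ has risk at most $(1+38\tau)\rho$.*

*(b) Let $T\ge4$ and $\chi(x)=\min\{1,(2x/T-1)_+\}$. Let $T'\in[T/2,T]$ have distribution function $\chi^2$. Averaged over $T'$, the risk of $\max(w,I(x>T'))$ is at most $(1+72T^{-2})\rho+Ce^{-T^2/32}$.*

*Proof.* (a) Let $\Omega=\{w(|X|)<\tau\}$. The risk increases by at most $2E(\mu XwI_\Omega)$. If $|\mu|\le1$, then (10) and (16) bound this by $2\tau EX^2h(|X|)=2\tau\mu^2\le4\tau\rho$.

Let $|\mu|>1$. On $\Omega$, the identity $(1-w)\mu=wZ-(\eta_w-\mu)$ gives $|\mu|\le|Z|+2|\eta_w-\mu|$. Hence $\mu^2P(\Omega)\le2+8\rho\le12\rho$, and

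$$E|\mu X|I_\Omega\le\mu^2P(\Omega)+|\mu|P(\Omega)^{1/2}\le\tfrac32\mu^2P(\Omega)+\tfrac12\le19\rho.$$

(b) Put $v=1-w$, so that $\eta_w-\mu=Z-Xv$. The average increase in risk is $E(2ZXv-X^2v^2)\chi^2$, with $v$ and $\chi$ evaluated at $|X|$. Since $v$ is nonincreasing, Gaussian integration by parts bounds this by

$$E\bigl(2v\chi^2+4|X|v\chi\chi'-X^2v^2\chi^2\bigr).$$

The integrand vanishes for $|X|\le T/2$. Elsewhere, with $y=|X|v\chi$, it is at most $12y/T-y^2\le36/T^2$. Finally, (16) gives $P(|X|>T/2)\le2\rho+P(|Z|>T/2-1)$. ∎

We use the following case of Theorem 1(i) of Chen, Dafnis and Paouris [7]. If a Gaussian vector $(X_k)$ has covariance matrix $\Sigma\le\varkappa\operatorname{diag}(\Sigma)$, then for nonnegative measurable functions $f_k$,

$$E\prod_kf_k(X_k)\le\prod_k\{Ef_k(X_k)^\varkappa\}^{1/\varkappa}. \tag{18}$$

**Lemma 6.** *For such a vector, let $G_k$ be a function of $X_k$ with $|G_k|\le H$ and $EG_k^2\le Hv_k$. Then, for $0<\zeta\le1/2$ and $y>0$,*

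$$P\Bigl(\Bigl|\sum_k(G_k-EG_k)\Bigr|>\zeta\sum_kv_k+\frac{\varkappa Hy}{\zeta}\Bigr)\le2e^{-y}.$$

*Proof.* Take $t=\zeta/(\varkappa H)$. By (18) and the bound $e^z\le1+z+z^2$ for $|z|\le1$,

$$\log E\exp\Bigl\{\pm t\sum_k(G_k-EG_k)\Bigr\}\le\varkappa t^2H\sum_kv_k=t\zeta\sum_kv_k.$$

Now apply Markov's inequality. ∎

The theorem is proved in five steps.

*Step 1: the variance estimates.* Let $j$ be one of the two levels used to define $\hat\sigma$. Then $M_j\ge n^{1/2}/2$. By Lemma 1(c), the signal contributes at most $Cn^\alpha M_j^{-1-\alpha}\le Cn^{-(1-\alpha)/2}$ to $E\hat\sigma_j^2/\sigma_j^2$. Lemma 1(b) therefore gives $E\hat\sigma_j^2/\sigma_j^2=1+O(\epsilon_n+L^{-2})$.

By the covariance bound in Lemma 1, $\hat\sigma_j/\sigma_j$ is a Lipschitz function of a standard normal vector, with constant $CM_j^{-\alpha/2}\le Cn^{-\alpha/4}$. By Gaussian concentration, it lies within $L^{-2}$ of its root mean square, except with probability smaller than any power of $1/n$. Now $\log\sigma_j$ is affine in $j$, and the extrapolation weights are bounded. Hence, with probability at least $1-n^{-3}$,

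$$\max_{j\le j_n}|\hat\sigma_j^2/\sigma_j^2-1|\le C(\epsilon_n+L^{-2}). \tag{19}$$

*Step 2: hard thresholds.* Fix $j\le j_n$, an interval $B\subset I_j$, and grid points $\delta,\delta'\le2L\sigma_j$. Write

$$X_k=\hat d_{jk},\qquad \varepsilon_k=X_k-\theta_{jk},\qquad e_{k\delta}=X_kI(|X_k|>\delta)-\theta_{jk}.$$

Note that $|e_{k\delta}|\le\delta+|\varepsilon_k|$. Let $D_\delta$ be $D_w$ for the hard rule with threshold $\delta$. Consider the three families

$$e_{k\delta}e_{k\delta'},\qquad \varepsilon_ke_{k\delta},\qquad \sigma_j^2D_\delta(X_k),$$

with the first two multiplied by $I(|\varepsilon_k|\le L\sigma_j)$. Each satisfies the assumptions of Lemma 6 with $H=CL^4\sigma_j^2$ and $v_k=Ee_{k\delta}^2$. For the third family, this follows from $0\le D_\delta\le1+L^4$ and Lemma 4(a), (c) with $\tau=1$. By Lemma 1, we may take $\varkappa=Cn^{-\alpha}/\sigma_j^2$.

Choose $\zeta=L^{-3}$, and let $y$ be a large multiple of $L$. There are only polynomially many choices of $(j,B,\delta,\delta')$. Removing the indicators changes probabilities and expectations by less than any power of $1/n$. Hence there is an event $\Omega_n$, with $P(\Omega_n)\ge1-n^{-2}$, on which (19) holds and all these sums over $B$ differ from their means by at most

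$$L^{-3}\sum_{k\in B}Ee_{k\delta}^2+CL^8n^{-\alpha}. \tag{20}$$

*Step 3: general rules.* For a rule $w$, put

$$\Lambda_B(w)=\sum_{k\in B}(\eta_w(X_k)-\theta_{jk})^2,\qquad R_B(w)=E\Lambda_B(w).$$

Expectations are always taken with $w$ held fixed. Work on $\Omega_n$, and let $w=\sum_\delta c_\delta I(x>\delta)\in\mathcal L_j$. Then $\eta_w(X_k)-\theta_{jk}=\sum_\delta c_\delta e_{k\delta}$ and $D_w=\sum_\delta c_\delta D_\delta$. By Lemma 4(b),

$$\sum_\delta c_\delta\sum_{k\in B}Ee_{k\delta}^2\le CL^2R_B(w).$$

Averaging (20) shows that each of the three sums

$$\Lambda_B(w),\qquad \sum_{k\in B}\varepsilon_k(\eta_w(X_k)-\theta_{jk}),\qquad \sigma_j^2\sum_{k\in B}D_w(X_k)$$

is within $CL^{-1}R_B(w)+CL^8n^{-\alpha}$ of its mean.

Expanding the square in $U_B$ gives

$$U_B(w)-\sum_{k\in B}\varepsilon_k^2=\Lambda_B(w)+2\sum_{k\in B}\bigl\{\hat\sigma_j^2D_w(X_k)-\varepsilon_k(\eta_w(X_k)-\theta_{jk})\bigr\}.$$

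Let $\operatorname{df}_k=\operatorname{df}(w(\sigma_{jk}\,\cdot),\theta_{jk}/\sigma_{jk})$. Then $E\varepsilon_k(\eta_w(X_k)-\theta_{jk})=\sigma_{jk}^2\operatorname{df}_k$. By (19), Lemma 1(b) and Lemma 4(c),

$$\hat\sigma_j^2ED_w(X_k)=\sigma_{jk}^2\operatorname{df}_k\,\{1+O(\epsilon_n+L^{-2})\}.$$

By Lemma 4(a), $\sum_{k\in B}\sigma_{jk}^2\operatorname{df}_k\le6R_B(w)/\tau$. Consequently, on $\Omega_n$, for all $j$, $B$ and $w\in\mathcal L_j$,

$$|\Lambda_B(w)-R_B(w)|+\Bigl|U_B(w)-\sum_{k\in B}\varepsilon_k^2-R_B(w)\Bigr|\le C\omega_nR_B(w)+CL^8n^{-\alpha}. \tag{21}$$

*Step 4: approximating the competitor.* Write $\Lambda(\mathbf w)$ and $R(\mathbf w)$ for the sums over all $j\le j_n$ and $k\in I_j$. Let the array $\mathbf w$ have rules in $\mathcal W_\tau$.

Replace each rule by $\max(w_{jk},I(x>T'\sigma_j))$, with one number $T'\in[L/4,L/2]$. By Lemma 5(b), some nonrandom $T'$ increases $R$ by at most $CL^{-2}R(\mathbf w)+C/n$.

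Next, write each new rule as a mixture of hard rules, and round all thresholds up to multiples of $n^{-2}$. The rule stays in $\mathcal W_\tau$ and changes by at most $n^{-2}$ in $L^1(0,\infty)$. It changes only on $[0,L\sigma_j]$. There, the derivative of the squared error with respect to the value of $w$, multiplied by the density of $X_k$, is at most $CL^2\sigma_j$ in absolute value. Each risk thus changes by at most $CL^2n^{-2}$, and there are at most $Cne^{-\sqrt L}$ coefficients.

The resulting nonrandom array $\mathbf w^\circ$ is constant on the same intervals as $\mathbf w$. On $\Omega_n$ its rules belong to the sets $\mathcal L_j$, and

$$R(\mathbf w^\circ)\le(1+CL^{-2})R(\mathbf w)+C/n. \tag{22}$$

For part (ii), apply Lemma 5(a) first. This costs a further factor $1+38\tau$.

*Step 5: conclusion.* Let $\hat{\mathbf w}$ be the selected array and $\hat m$ the total number of selected intervals. On $\Omega_n$, the penalty $\Pi=L^9\hat\sigma_0^2$ is of exact order $L^9n^{-\alpha}$. The last term of (21) is therefore at most $\Pi/2$. The minimizing property of $\hat{\mathbf w}$ and (21) give

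$$(1-C\omega_n)R(\hat{\mathbf w})+\hat m\Pi/2\le(1+C\omega_n)R(\mathbf w^\circ)+2m(\mathbf w)\Pi. \tag{23}$$

Also, $\Lambda(\hat{\mathbf w})\le(1+C\omega_n)R(\hat{\mathbf w})+\hat m\Pi/2$ by (21).

Off $\Omega_n$, we use $\Lambda(\hat{\mathbf w})\le\sum_{j,k}\{(\hat d_{jk}-\theta_{jk})^2+\theta_{jk}^2\}$. By Lemma 1, the right side has bounded second moment, so this event contributes $O(1/n)$. Together with (22), this gives

$$E\Lambda(\hat{\mathbf w})\le(1+C\omega_n)R(\mathbf w)+Cm(\mathbf w)L^9n^{-\alpha}.$$

By Parseval's identity and Lemma 1,

$$E\|\hat g_\tau-\bar g\|_2^2\le E\Lambda(\hat{\mathbf w})+CLn^{-\alpha}+Ce^{\sqrt L}/n.$$

Finally, use $\|\bar g-g\|_2^2\le V^2/n$ and $(x+y)^2\le(1+1/L)x^2+(1+L)y^2$ twice. The first use replaces $\bar g$ by $g$ in the last display. The second, combined with (8), gives $R(\mathbf w)\le(1+1/L)\mathit{MISE}(\hat g_{\mathbf w})+CL/n$. This proves (i) and (ii).

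If $\mathbf w$ is level-wise, so is $\mathbf w^\circ$. Then (23) also holds for the restricted minimizer, which proves (iii). ∎

### Proof of Theorem 4

Apply Theorem 3 to the arrays constructed in the proof of Theorem 1. They have $m(\mathbf w)=O(L)$, and $L^{10}n^{-\alpha}=o(\varrho_n)$. This gives the four upper bounds.

For the lower bounds, use (23) with the same arrays. It shows that $\hat mL^9n^{-\alpha}=O(\varrho_n)$ on $\Omega_n$. By (21), on this event,

$$\Lambda(\hat{\mathbf w})\ge(1-C\omega_n)R(\hat{\mathbf w})-O(\varrho_n/L).$$

The proof of Theorem 1 bounds the right side of (8) from below, uniformly over arrays in the relevant class. Replacing $d_{jk}$ by $\theta_{jk}$ has a negligible effect, since $\|\bar g-g\|_2^2=O(1/n)$. Hence $R(\hat{\mathbf w})\ge\{A(u_n)-o(1)\}\varrho_n$ for the corresponding constant $A$. Bessel's inequality and $P(\Omega_n)\to1$ complete the proof. ∎
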